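\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Counting bichromatic lines by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line is bichromatic for a set of red and blue points if it contains points of both colours.
Settling a conjecture of Kleitman and Pinchasi, Payne showed that a planar set $P$ with $n$ red points and $n$ or $n-1$ blue points has at least $|P|-1$ bichromatic lines, unless it is collinear or a near-pencil.
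His proof relies on Hirzebruch's Inequality and on linear programs solved by computer.
We give a short proof that needs neither.
The only result we quote is Melchior's Inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite set of points in the real plane, each coloured red or blue.
We say that $P$ \emph{determines} every line through at least two of its points.
Such a line is \emph{bichromatic} if both colours occur on it, and \emph{monochromatic} otherwise.
The set $P$ is a \emph{near-pencil} if some line contains all of its points but one.

A non-collinear set $P$ determines at least $|P|$ lines, by a theorem of de Bruijn and Erd\H os~\cite{BE}.
In 2003, Kleitman and Pinchasi~\cite{KP} proposed a coloured counterpart.

\begin{conjecture}[Kleitman--Pinchasi]\label{conj}
A planar set $P$ with $n$ red points and $n$ or $n-1$ blue points, in which neither colour class lies on a line, determines at least $|P|-1$ bichromatic lines.
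\end{conjecture}

They obtained the bound $|P|-3$ with the help of a computer, and Purdy and Smith~\cite{PS} confirmed the conjecture for $n\geq 79$.
(Our account of these two results follows~\cite{Payne}.)
Payne~\cite{Payne} then proved the conjecture in the following stronger form, and noted that the bound is tight.

\begin{theorem}[Payne]\label{main}
Suppose that a planar set $P$ consists of $n$ red points and $m$ blue points, where $m\in\{n-1,n\}$, and that $P$ is neither collinear nor a near-pencil.
Then there are at least $|P|-1$ bichromatic lines.
\end{theorem}

Payne first shows, following Kleitman and Pinchasi, that a minimal counterexample has $n\leq 20$.
For each remaining size he solves an integer linear program by computer, with Hirzebruch's Inequality among the constraints.
Two sizes survive and are excluded geometrically, one of them by a calculation in coordinates.
We know of no earlier proof that avoids the computer.

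We will give such a proof.
It starts in the same way as those of~\cite{KP,Payne}, by deleting a point from a minimal counterexample and by combining Melchior's Inequality with a count of pairs.
The new idea is to give each bichromatic line a \emph{weight}, namely the number of its points in the majority colour.
Melchior's Inequality bounds the total weight from above, while a single line with three points of each colour would force the total past this bound.
Hence every line has at most two points of one of the colours, and $n\leq 8$ follows at once.
The few sizes left are handled by parity and by looking at a $3\times3$ grid.

\section{Preliminaries}

Throughout, $P$ satisfies the hypotheses of Theorem~\ref{main}.
In particular $|P|\geq4$, so $n\geq m\geq2$.
We regard the plane as part of the real projective plane, so that any line can be sent to infinity.
Let $\B$ be the set of bichromatic lines.
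For a line $L$, write $r_L$ and $b_L$ for its numbers of red and blue points, and put
\[
w_L=\max\{r_L,b_L\},\qquad W=\sum_{L\in\B}w_L .
\]

\begin{theorem}[Melchior's Inequality~\cite{Melchior}]\label{melchior}
If $S$ is a finite non-collinear set in the real plane, then $\sum_L(|L\cap S|-3)\leq-3$, where $L$ runs over the lines determined by $S$.
\end{theorem}

The next lemma is a weakened form of the inequality of Kleitman and Pinchasi that appears as (2) in~\cite{Payne}.

\begin{lemma}\label{weight}
$W\leq 3|\B|-m-3$.
\end{lemma}

\begin{proof}
Each pair of points lies on exactly one line. Summing over all lines determined by $P$, and using $m\in\{n-1,n\}$, we get
\[
\sum_L\left(\binom{r_L}{2}+\binom{b_L}{2}-r_Lb_L\right)=\binom n2+\binom m2-nm=-m .
\]
Adding Melchior's Inequality gives
\[
\sum_L\left(\frac{(r_L-b_L)^2+r_L+b_L}{2}-3\right)\leq -m-3 .
\]
The term of a monochromatic line is non-negative, since the line has at least two points.
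The term of a bichromatic line is at least $w_L-3$, since $(r_L-b_L)^2\geq|r_L-b_L|$.
\end{proof}

We also need a simple special case of the theorem, which is Corollary~8 in~\cite{Payne}.

\begin{lemma}\label{twooff}
If some line $L$ misses exactly two points of $P$, then $|\B|\geq|P|-1$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the two points.
If their colours differ, join each point of $P$ on $L$ to whichever of $p,q$ has the opposite colour.
This gives $|P|-2$ distinct bichromatic lines, and $L$ is one more.

If their colours agree, then all $c\geq m$ points of the other colour lie on $L$, and they are joined to $p$ and $q$ by at least $2c-1$ lines.
If $L$ is bichromatic, then $|\B|\geq2c\geq|P|-1$.
If not, then $|P|=c+2$ and $|\B|\geq 2c-1\geq c+1$.
\end{proof}

\section{Large minimal counterexamples}

From now on, $P$ is a counterexample to Theorem~\ref{main} with as few points as possible.
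We begin with the deletion argument (compare Lemma~10 and Observation~15 in~\cite{Payne}).

\begin{lemma}\label{tworeds}
We have $|\B|=n+m-2$, and $r_L\geq2$ for every $L\in\B$.
\end{lemma}

\begin{proof}
Delete any red point.
The sizes of the colour classes still differ by at most one.
The remaining set is neither collinear nor a near-pencil, because every line misses at least three points of $P$ by Lemma~\ref{twooff}.
By minimality, applied with the colours exchanged if necessary, it has at least $|P|-2$ bichromatic lines.
All of these belong to $\B$, and $|\B|\leq|P|-2$.
So equality holds, and no line ceased to be bichromatic when the point was deleted.
\end{proof}

Lemma~\ref{weight} now takes the two equivalent forms
\begin{align}
W&\leq 3n+2m-9, \label{total}\\
\sum_{L\in\B}(w_L-2)&\leq n-5. \label{excess}
\end{align}
Every term of the sum in \eqref{excess} is non-negative, so $n\geq5$.

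The next lemma uses a convex hull argument that is standard in discrete tomography; see for example~\cite[Section~2]{AL}.

\begin{lemma}\label{hull}
If $L\in\B$ and $b_L\geq2$, then $n\geq r_L+2b_L$.
If equality holds, then no three of the red points off $L$ are collinear.
\end{lemma}

\begin{proof}
Some red point lies off $L$, for otherwise a blue point off $L$ would lie on a line with exactly one red point.
Send $L$ to infinity, and let $C$ be the convex hull of the red points off $L$.
The blue points of $L$ become $b_L$ directions.
A supporting line of $C$ in one of these directions is bichromatic, so it contains at least two red points, both in $C$.
As there are at least two directions, $C$ is a non-degenerate polygon, and it has two edges in each of the directions.
Thus $C$ has at least $2b_L$ vertices.
In the case of equality, every red point off $L$ is a vertex.
\end{proof}

We come to the main step.

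\begin{lemma}\label{key}
No line contains three red points and three blue points.
\end{lemma}

\begin{proof}
Suppose that $L$ has $r\geq3$ red and $b\geq3$ blue points.
By Lemma~\ref{hull} we have $m\geq n-1\geq r+2b-1\geq8$, and both $n-r$ and $m-b$ are at least $3$.
Consider the red--blue pairs with exactly one point on $L$.
Since $xy\geq3(x+y)-9$ for $x,y\geq3$, their number is
\[
b(n-r)+r(m-b)\geq 3n+3m-18 .
\]
Each of these pairs lies on a bichromatic line $K\neq L$.
Such a line meets $L$ only once, so it contains at most $w_K$ of the pairs.
By \eqref{total},
\[
3n+3m-18\leq W-w_L\leq 3n+2m-12 .
\]
Hence $m\leq6$, a contradiction.
\end{proof}

It follows that $r_Lb_L\leq2w_L$ for every $L\in\B$.
Counting all red--blue pairs, we obtain
\begin{equation}\label{pairs}
nm=\sum_{L\in\B}r_Lb_L\leq2W\leq6n+4m-18 ,
\end{equation}
that is, $(n-4)(m-6)\leq6$.
Therefore either $n\in\{5,6,7\}$, or $n=8$ and $m=7$.

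\section{Small minimal counterexamples}

Three propositions exclude the remaining sizes, and so complete the proof of Theorem~\ref{main}.
We use repeatedly that the bichromatic lines through a point partition the points of the opposite colour.

\begin{proposition}
$n\notin\{5,7\}$.
\end{proposition}

\begin{proof}
If $n$ is odd, then each blue point lies on a line $L\in\B$ with $r_L$ odd.
For such a line, $r_L\geq3$ by Lemma~\ref{tworeds}, and then $b_L\leq2$ by Lemma~\ref{key}.
So there are at least $m/2$ lines of weight at least $3$.
Now \eqref{excess} gives $(n-1)/2\leq n-5$, that is, $n\geq9$.
\end{proof}

\begin{proposition}
$(n,m)\neq(8,7)$.
\end{proposition}

\begin{proof}
Suppose $(n,m)=(8,7)$, so that $|\B|=13$ and $W\leq29$.
Assume first that $b_L\leq2$ for all $L\in\B$.
As $m$ is odd, each of the eight red points lies on a line with $b_L=1$.
For these lines $r_Lb_L=2w_L-r_L$, so \eqref{pairs} improves to $56\leq2W-8\leq50$, which is false.

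Hence some $L\in\B$ has $b_L\geq3$.
By Lemmas~\ref{tworeds} and~\ref{hull}, $r_L=2$, $b_L=3$, and no three of the six red points off $L$ are collinear.
Each blue point of $L$ is therefore on three further bichromatic lines.
Let the two red points of $L$ be on $s$ and $t$ further bichromatic lines.
The four blue points off $L$ are among the $st$ crossings of these two families, so $st\geq4$ and thus $s+t\geq4$.
Altogether $|\B|\geq1+9+4=14$, a contradiction.
\end{proof}

The last case rests on the fact that collinear points occur in the same order, up to reversal, in both coordinates.
Payne~\cite[Section~4]{Payne} uses a related observation for $n=8$.

\begin{proposition}
$n\neq6$.
\end{proposition}

\begin{proof}
Suppose $n=6$.
By \eqref{excess}, at most one bichromatic line has more than two red points, and it would have exactly three.
The other lines through one of its blue points would then split the remaining three red points into pairs, which is impossible.
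So every bichromatic line has exactly two red points, and every blue point is on exactly three bichromatic lines.
By Lemma~\ref{hull}, no bichromatic line has more than two blue points.

Let $G$ be the graph on the blue points in which two points are adjacent if they span a bichromatic line.
Counting incidences between blue points and bichromatic lines shows that $G$ has $3m-|\B|=2m-4>m$ edges.
A graph on $m\leq6$ vertices without cycles of length $3$ or $4$ has at most $m$ edges.
Indeed, a shortest cycle, if there is one, has no chords and omits at most one vertex, which has at most one neighbour on the cycle.
So $G$ contains a triangle or a $4$-cycle.

Suppose that $xuv$ is a triangle in $G$; its vertices are not collinear.
The two red points of $\overline{uv}$ lie on neither $\overline{xu}$ nor $\overline{xv}$, so both lie on the third bichromatic line through $x$.
That line is then $\overline{uv}$, which does not contain $x$.
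Hence $G$ has no triangle.

So $G$ contains a $4$-cycle $xuyv$, and the line $\overline{xy}$ has no red point.
Send this line to infinity, with $x$ as the vertical direction and $y$ as the horizontal direction.
The bichromatic lines through $x$ and $y$ are the columns and rows of a $3\times3$ grid.
The red points occupy six grid points, two in each row and each column, and $u$ and $v$ are two of the other three.
We may therefore label the grid points $p_{ij}$, where $i$ names the row and $j$ the column (in no particular geometric order), so that $u=p_{11}$, $v=p_{22}$, and $p_{ij}$ is red exactly when $i\neq j$.

The third bichromatic line through $u$ contains the two red points outside the row and column of $u$, and likewise for $v$.
Thus the two disjoint triples
\[
\{p_{11},p_{23},p_{32}\}\qquad\text{and}\qquad\{p_{22},p_{13},p_{31}\}
\]
are both collinear.
Each triple meets every row and every column, so its middle point lies in both the middle row and the middle column.
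Hence both triples contain the centre of the grid, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AL}
A.~Alpers and D.~G. Larman.
The smallest sets of points not determined by their X-rays.
arXiv:1406.0781, 2014.

\bibitem{BE}
N.~G. de~Bruijn and P.~Erd\H{o}s.
On a combinatorial problem.
\emph{Indag. Math.}, 10:421--423, 1948.

\bibitem{KP}
D.~J. Kleitman and R.~Pinchasi.
Unpublished manuscript on bichromatic lines, 2003.

\bibitem{Melchior}
E.~Melchior.
\"Uber Vielseite der projektiven Ebene.
\emph{Deutsche Math.}, 5:461--475, 1941.

\bibitem{Payne}
M.~S. Payne.
Bichromatic lines in the plane.
arXiv:1503.06281, 2015.

\bibitem{PS}
G.~B. Purdy and J.~W. Smith.
Bichromatic and equichromatic lines in $\mathbb{C}^2$ and $\mathbb{R}^2$.
\emph{Discrete Comput. Geom.}, 43:563--576, 2010.

\end{thebibliography}

\end{document}
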